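# Sparse Longitudinal Observations Determine the Riemannian Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for Riemannian functional data start from a metric chosen by the analyst, and the mean, covariance and principal components change with that choice. This paper shows that, in the standard model for sparse longitudinal observations, the data determine the geometry. Let the metric, the law of the latent process and the law of the noise all be unknown. Under mild regularity conditions, three visits per subject identify the mean function, the covariance function and the logarithmic maps along the mean. Two visits do not. When the noise is isotropic, the metric is identified on an open set, up to its unit of length, if and only if the geodesic directions to the mean curve span the tangent space on a dense subset. For Gaussian noise and a nonparametric class of geometries that includes the affine-invariant, Log-Euclidean and Log-Cholesky metrics, one estimator recovers the mean, the covariance and, where the spanning condition holds, the metric and its curvature. With $n$ curves of smoothness $\beta$ and $m\ge3$ visits each, its uniform error is at most $\{n^{-1/2}+(nm)^{-\beta/(2\beta+1)}\}^{1-\eta}$ for every $\eta>0$, with probability tending to one. For the mean and covariance, this exponent cannot be improved even when the metric is known.

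## 1 Introduction

Many longitudinal studies record, at a few irregular visits, an object that lives on a manifold. Diffusion tensors are a leading example: each visit yields a symmetric positive-definite (SPD) matrix. Riemannian functional data analysis maps such observations to the tangent spaces along a Fréchet mean curve and studies their covariance there (Dai and Müller, 2018; Lin and Yao, 2019). The pooling strategy of Yao, Müller and Wang (2005) was carried to this setting by Dai, Lin and Müller (2021) through an embedding. Shao, Lin and Yao (2022) then removed the dependence on embeddings and frames, and Chang and Hu (2026) have obtained minimax rates.

One choice remains in all of these works. On SPD matrices alone, the affine-invariant metric (Moakher, 2005), the Log-Euclidean metric (Arsigny et al., 2007) and the Log-Cholesky metric (Lin, 2019) are in regular use. They give different means and different principal components for the same sample, and the discrepancy does not vanish as the sample grows. This leads to the question studied here: *Can sparse and noisy observations reveal the geometry in which they ought to be analyzed, and at what statistical cost?*

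Without a metric there is no Fréchet function to minimize and no logarithmic map with which to form residuals. The latent curves are never seen and the noise is not small. Moreover, a distortion of the manifold might be offset by a change in two unknown distributions. We overcome these difficulties in four parts.

- First, three visits per subject identify the mean function, the covariance function and the logarithmic maps along the mean (Theorem 2.1). The manifold has arbitrary dimension, and no parametric form is imposed on the metric or on either distribution.
- Second, three is the smallest such number (Proposition 2.1). With a known metric, one visit suffices for the mean and two for the covariance. With an unknown metric, two visits may fail to identify even the mean.
- Third, we give a necessary and sufficient condition for the metric itself to be identified (Theorem 2.2). On a Hadamard manifold with fully supported noise, it holds for a generic mean curve.
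- Fourth, for Gaussian noise we construct an estimator that attains the known-metric minimax exponent for the mean and covariance, from sparse to dense designs. It also recovers the metric and all its derivatives at that exponent (Theorems 4.1 and 4.2).

A complementary result shows that identification is not peculiar to noise added at the mean. On a closed manifold, Brownian noise centered at each subject's own position also determines the metric (Theorem 2.3).

Letting the data choose the scale of analysis goes back to Box and Cox (1964). Eckert, Carroll and Wang (1997) used replicates to find a scalar transformation that makes errors additive, and Evdokimov (2011) studied nonparametric identification of scalar panel transformation models. Dryden, Pennec and Peyrat (2010) fitted a one-parameter family of SPD metrics. Louis et al. (2019) proposed an algorithm that learns a metric from disease trajectories; see Gruffaz and Sassen (2025) for a review. Singer and Coifman (2008) and Lecha, Bronstein and Jones (2026) recover a metric from increments of an observed state in a small-time limit. Nonlinear independent component analysis (Gresele et al., 2019; Hälvä et al., 2021) identifies a mixing map by assuming independent latent coordinates, which we do not assume. To our knowledge, no earlier work identifies a nonparametric metric in the sparse longitudinal model or gives rates for the mean and covariance without it.

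The information about the metric comes from the independence of noise and subject, an assumption already made by Dai, Lin and Müller (2021) and Shao, Lin and Yao (2022). The metric identified is the one under which their model holds.

Section 2 treats identification, Section 3 defines the estimator and Section 4 gives its rates. Proofs are in the Supplementary Material that follows Section 4.

## 2 Identification of the geometry

### 2.1 Preliminaries

Let $\mathcal M$ be a connected smooth manifold of dimension $d$ with a smooth complete metric $g$. We use the following standard facts (Lee, 2018).

The injectivity domain $\mathcal E_p\subset T_p\mathcal M$ consists of those $v$ for which $s\mapsto\mathrm{Exp}_p(sv)$, $0\le s\le1$, is the unique minimizing geodesic between its endpoints and $D\mathrm{Exp}_p(v)$ is nonsingular. It is open. On it, $\mathrm{Exp}_p$ is a diffeomorphism onto its image, with inverse $\mathrm{Log}_p$, and $d_g(p,\mathrm{Exp}_pv)=\|v\|$. The radial vector field is

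$$V_p(y)=\{D\mathrm{Log}_p(y)\}^{-1}\mathrm{Log}_py=-\mathrm{Log}_yp. \tag{1}$$

It satisfies $\nabla_{V_p}V_p=V_p$, and the Gauss lemma reads

$$g_y\big(V_p(y),w\big)=g_p\big(\mathrm{Log}_py,\;D\mathrm{Log}_p(y)w\big),\qquad w\in T_y\mathcal M. \tag{2}$$

A Hadamard manifold is complete, simply connected and nonpositively curved. There $\mathcal E_p=T_p\mathcal M$.

### 2.2 Riemannian functional data with an unknown metric

Let $\mathcal T=[0,1]$. A *specification* $\theta=(g,\mu,U,\nu)$ consists of:

- a smooth complete metric $g$ and a $C^1$ curve $\mu:\mathcal T\to\mathcal M$;
- a measurable random vector field $U(t)\in T_{\mu(t)}\mathcal M$ that is continuous in probability;
- a weakly continuous family of noise laws $\nu_t$ on $T_{\mu(t)}\mathcal M$.

Both $U(t)$ and $\nu_t$ have mean zero and finite second moments. The observations are

$$Y_{ij}=\mathrm{Exp}_{\mu(T_{ij})}\{U_i(T_{ij})+\varepsilon_{ij}\},\qquad 1\le i\le n,\quad 1\le j\le m, \tag{3}$$

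together with the times $T_{ij}$. The $U_i$ are independent copies of $U$. The times are i.i.d. with a positive density and are independent of the $U_i$. Given these, the $\varepsilon_{ij}$ are independent with laws $\nu_{T_{ij}}$. We write $\varepsilon(t)$ and $Y(t)$ for a generic error and observation at time $t$.

This is the model of Shao, Lin and Yao (2022), with latent curve $X(t)=\mathrm{Exp}_{\mu(t)}U(t)$, except that $g$ is now unknown. The centering of $U(t)$ is the first-order condition for $\mu(t)$ to be the Fréchet mean of $X(t)$. On a Hadamard manifold it characterizes that mean. The covariance function is

$$\mathcal C(s,t)=\mathbf E\{U(s)\otimes U(t)\}\in T_{\mu(s)}\mathcal M\otimes T_{\mu(t)}\mathcal M.$$

Lowering its first index with $g$ gives their operator-valued covariance.

Let $P^{(k)}_\theta(t_1,\dots,t_k)$ be the law of $k$ observations on one subject at the given times. The errors are taken to be independent even when times coincide. This law is weakly continuous in the times. Hence the distribution of a subject's record with $k$ visits determines $P^{(k)}_\theta$ everywhere, including on the diagonal. Throughout, a prime refers to a second specification $\theta'$ on the same manifold.

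**Assumption 2.1 (Admissibility).** For every $t\in\mathcal T$:

(a) the support of $U(t)+\varepsilon(t)$ lies in $\mathcal E_{\mu(t)}$;

(b) $\nu_t$ has a density $f_t$ of bounded variation;

(c) either $\mathbf Ee^{c\|U(t)\|}<\infty$ for some $c>0$, or the characteristic function of $\nu_t$ is nonzero on a dense set.

**Assumption 2.2 (Regularity).** Assumption 2.1 holds and, for every $t\in\mathcal T$:

(a) the support of $U(t)$ is the closure of a connected open set $S_t$, and $R_t=S_t+\operatorname{supp}\nu_t$ is star-shaped about $0$;

(b) for a dense set of $x\in R_t$, there are no vector $a\ne0$ and scalar $b$ such that $\partial_af_t=bf_t$ on $x-S_t$ in the sense of distributions.

Only the true specification will need to be regular; its competitors need only be admissible. Assumption 2.1(c) is automatic for bounded curves. The set $R_t$ is star-shaped whenever both supports are convex.

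Assumption 2.2(b) holds for every density if $S_t$ is the whole tangent space. Indeed, taking Fourier transforms shows that no probability density solves $\partial_af=bf$ globally. For the same reason it holds for every $S_t$ if $f_t$ is real-analytic. It also holds if $f_t$ has convex support and is strictly log-concave on its interior.

### 2.3 Mean and covariance functions

**Theorem 2.1.** *Let $\theta$ be regular and $\theta'$ admissible. If $P^{(3)}_\theta(t,t,t)=P^{(3)}_{\theta'}(t,t,t)$, then*

$$\mu'(t)=\mu(t),\qquad \mathrm{Log}'_{\mu(t)}=\mathrm{Log}_{\mu(t)}\ \text{ on the support of }Y(t),$$

*and moreover $\nu'_t=\nu_t$ and $U'(t)\overset d=U(t)$. If $P^{(3)}_\theta=P^{(3)}_{\theta'}$ at all triples of times, then also $\mathcal C'=\mathcal C$.*

Thus the Fréchet mean can be found without knowing the distance that defines it. The first assertion uses only visits that are close in time, so it also applies when each subject is followed for a short period.

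The proof first recovers the unlabeled family of conditional laws of $Y(t)$ given the subject. That step adapts the three-measurement argument of Hu and Schennach (2008); see also Vandermeulen and Scott (2019). The main step is a rigidity property: under our assumptions, a diffeomorphism that carries a location family to a location family must be affine.

**Proposition 2.1.** *For every $d\ge1$ there are regular specifications $\theta,\theta'$ on $\mathbb R^d$, with flat metrics and isotropic noise, such that $P^{(2)}_\theta=P^{(2)}_{\theta'}$ at all pairs of times, but $\mu(t)\ne\mu'(t)$ for all $t$ and $g'$ is not a multiple of $g$.*

**Remark 2.1.** Assumption 2.2(b) cannot be dropped. In Euclidean $\mathbb R^d$, $d\ge2$, let $\mu=0$, and let $U$ and $\varepsilon$ be uniform on the balls of radii $1$ and $3$. Push this specification forward by a volume-preserving diffeomorphism that moves the origin and is supported in the unit ball. The mean changes, but the law of the data does not.

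### 2.4 The Riemannian metric

We call $\theta$ *isotropic* if $\varepsilon(t)$ has covariance $\sigma^2I$ in a $g$-orthonormal basis, with $\sigma$ constant. This is the noise structure used to predict scores by Dai, Lin and Müller (2021) and Shao, Lin and Yao (2022). Multiplying $g$ by a constant leaves (3) unchanged, so we fix the unit of length by taking $\sigma=1$.

Put $D_t=\mathrm{Exp}_{\mu(t)}(R_t)$. This is an open set whose closure is the support of $Y(t)$. Write $V_t=V_{\mu(t)}$ and define the open set

$$\mathcal O=\big\{y\in\mathcal M:\ \operatorname{span}\{V_t(y):t\in\mathcal T,\ y\in D_t\}=T_y\mathcal M\big\}.$$

**Theorem 2.2.** *Let $\theta$ be regular and isotropic, and let $G\subset\mathcal M$ be open.*

*(a) If $\mathcal O\cap G$ is dense in $G$, then every admissible isotropic $\theta'$ with $P^{(3)}_{\theta'}=P^{(3)}_\theta$ has $g'=g$ on $G$.*

*(b) Otherwise, there is a regular isotropic $\theta'$ such that $g'$ differs from $g$ on $G$, but $P^{(k)}_{\theta'}=P^{(k)}_\theta$ for every $k$.*

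*Without isotropy, a regular $\theta$ and an admissible $\theta'$ with the same three-visit laws have the same Levi-Civita connection at every $y$ where the tensors $V_t(y)\otimes V_t(y)$, $y\in D_t$, span the symmetric tensors.*

So further visits never enlarge the open region on which the metric is identified. What matters is that the mean curve moves in enough directions.

**Corollary 2.1.** *Let $\theta$ be regular and isotropic, with $(\mathcal M,g)$ a Hadamard manifold and $R_t=T_{\mu(t)}\mathcal M$ for all $t$.*

*(a) For each such $g$, the metric is identified on all of $\mathcal M$ for a residual set of $C^1$ mean curves.*

*(b) If $g$ is real-analytic, it is identified on all of $\mathcal M$ as soon as the vectors $\mathrm{Log}_{\mu(0)}\mu(t)$ span a space of dimension at least $d-1$. For the Euclidean metric this condition is also necessary.*

Model (3) adds the noise at the population mean. A natural alternative lets each observation diffuse away from the subject's own position. Given the curves and times, let the $Y_{ij}$ be independent with

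$$\mathbf E\{h(Y_{ij})\mid X_i,T_{ij}\}=(e^{\Delta_g}h)\{X_i(T_{ij})\} \tag{4}$$

for continuous $h$. Here $\Delta_g$ is the Laplace–Beltrami operator, and the diffusion time is absorbed into $g$.

**Theorem 2.3.** *Let $\mathcal M$ be closed. Suppose $X$ and $X'$ are continuous in probability and that, for some $t_0$, both $X(t_0)$ and $X'(t_0)$ have densities bounded away from zero and infinity. If $(g,X)$ and $(g',X')$ give the same two-visit laws under (4), then $g=g'$ and $(X(s),X(t))\overset d=(X'(s),X'(t))$ for all $s,t$.*

## 3 Estimation

We return to model (3) and now take the noise to be Gaussian and isotropic. The latent law remains unspecified. Let $\mathcal M=\mathbb R^d$ in a fixed global chart, such as the matrix logarithm for SPD matrices. Then $g(y)$ and $\mathcal C(s,t)$ are $d\times d$ matrices.

For a $g$-orthonormal frame $F(t)$ along $\mu$, suppose that

$$\psi_t(z)=\mathrm{Exp}_{\mu(t)}\{F(t)z\}$$

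is a diffeomorphism of $\mathbb R^d$, and let $\phi_t$ be its inverse. With $U=F\xi$, the model is

$$Y_{ij}=\psi_{T_{ij}}\{\xi_i(T_{ij})+e_{ij}\},\qquad e_{ij}\sim N(0,I). \tag{5}$$

In this case identification is explicit. Let $p(y_1,y_2,y_3)$ be the density of $P^{(3)}_\theta(t,t,t)$, and let $H_k=\partial_{y_1}\partial_{y_k}^\top\log p$ for $k=2,3$.

**Proposition 3.1.** *If $\operatorname{Cov}\xi(t)$ is nonsingular, then $H_3$ is invertible and*

$$H_3^{-1}H_2=D\phi_t(y_3)^{-1}D\phi_t(y_2). \tag{6}$$

The latent law cancels from (6). Integrating in $y_2$ gives $\phi_t$ up to an affine map. Centering then locates $\mu(t)$, the noise covariance gives the metric at $\mu(t)$, and (2) gives the metric elsewhere. Mixed derivatives of a log density are a familiar tool in nonlinear independent component analysis, and the cancellation resembles that of an unknown link function in Horowitz (2001).

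We use (6) to analyze a minimum distance estimator, which has the advantage of returning a valid metric and a valid covariance. Let $\Phi_\theta(\mathbf t,\boldsymbol\omega)$ be the characteristic function of $P^{(3)}_\theta(\mathbf t)$, where $\mathbf t\in\mathcal T^3$ and $\boldsymbol\omega=(\omega_1,\omega_2,\omega_3)\in\mathbb R^{3d}$. Ordinary smoothing in three time variables would be too slow. We use the sparse tensor construction of Smolyak (1963); a related hyperbolic cross is used for covariances by Chang and Hu (2026).

Fix an integer $\beta\ge1$. For a dyadic interval $I\subset\mathcal T$, put

$$b_I(t)=1_I(t)(1,x,\dots,x^{\beta-1})^\top,\quad x=\frac{t-\inf I}{|I|},\qquad \hat G_I=\frac1{nm|I|}\sum_{i,j}b_I(T_{ij})b_I(T_{ij})^\top.$$

Take disjoint sets $J_1,J_2,J_3\subset\{1,\dots,m\}$ of size $m_0=\lfloor m/3\rfloor$. With $I$ the dyadic interval of length $2^{-\ell}$ containing $t$, define

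$$\hat a^{\,\ell}_{ik}(t,\omega)=b_I(t)^\top\hat G_I^{-1}\frac1{m_0|I|}\sum_{j\in J_k}b_I(T_{ij})e^{\mathrm i\omega^\top Y_{ij}},\qquad \hat a^{\,-1}_{ik}=0.$$

A pseudoinverse is used if $\hat G_I$ is singular. The pilot estimate is

$$\hat\Phi(\mathbf t,\boldsymbol\omega)=\frac1n\sum_{i=1}^n\ \sum_{\substack{\ell_1,\ell_2,\ell_3\ge0\\ \ell_1+\ell_2+\ell_3\le L}}\ \prod_{k=1}^3\big(\hat a^{\,\ell_k}_{ik}-\hat a^{\,\ell_k-1}_{ik}\big)(t_k,\omega_k). \tag{7}$$

With $q=3\beta+3d+1$, define

$$\rho(\Phi,\Phi')=\int_{\mathbb R^{3d}}\sup_{\mathbf t}|\Phi-\Phi'|(\mathbf t,\boldsymbol\omega)\,(1+|\boldsymbol\omega|)^{-q}\,d\boldsymbol\omega.$$

Let $\Theta$ be the class specified in Assumption 4.2 below. The estimator is an element $\hat\theta\in\Theta$ such that

$$\rho(\hat\Phi,\Phi_{\hat\theta})\le\inf_{\theta\in\Theta}\rho(\hat\Phi,\Phi_\theta)+1/n. \tag{8}$$

For measurability, take the first such element of a fixed $\rho$-dense sequence. Its metric, mean and covariance are denoted by $\hat g$, $\hat\mu$ and $\hat{\mathcal C}$.

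## 4 Asymptotic properties

Fix constants $A_0,A_1,\ldots\ge1$.

**Assumption 4.1 (Random design).** We have $m\ge3$, and the unknown density of the $T_{ij}$ lies between $A_0^{-1}$ and $A_0$.

**Assumption 4.2.** The true specification belongs to the class $\Theta$ of all specifications of the form (5) such that:

(a) for all $k$, $j\le\beta$ and $|\alpha|\le k$, the derivative $\partial_t^j\partial_z^\alpha\psi_t(z)$ is continuous and bounded in norm by $A_ke^{A_k|z|}$;

(b) $\|D\psi_t(z)^{-1}\|\le A_0e^{A_0|z|}$;

(c) $\|\xi\|_{C^\beta}\le A_0$ almost surely, and $\operatorname{Cov}\xi(t)\succeq A_0^{-1}I$ for all $t$.

The exponential factors leave room for negative curvature. With a $C^\beta$ mean and frame and suitable constants, (a) and (b) hold for the three SPD metrics named in Section 1. In those cases $\psi_t$ and $\phi_t$ are built from matrix products, exponentials, logarithms and Cholesky factorizations, at SPD matrices with eigenvalues between $e^{-C(1+|z|)}$ and $e^{C(1+|z|)}$. The class also contains all small compactly supported smooth perturbations of these metrics.

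Set

$$r_{nm}=n^{-1/2}+(nm)^{-\beta/(2\beta+1)},$$

and choose $L\ge1$ in (7) with $2^L\asymp r_{nm}^{-1/\beta}$.

### 4.1 Mean and covariance functions

The following loss covers the mean, the covariance and the metric along the mean:

$$\mathcal L(\theta',\theta)=\sup_t|\mu'(t)-\mu(t)|+\sup_{s,t}\|\mathcal C'(s,t)-\mathcal C(s,t)\|+\sup_t\|g'(\mu'(t))-g(\mu(t))\|.$$

The main difficulty is to show that removing the unknown geometry is a stable operation. Recovering the law of $\xi$ is a Gaussian deconvolution problem and is severely ill-posed. Formula (6) avoids that step, so the inverse map is almost Lipschitz.

**Lemma 4.1.** *For every $\eta\in(0,1)$ there is $\delta_0>0$ such that, for $\theta,\theta'\in\Theta$ and $0<\delta\le\delta_0$,*

$$\rho(\Phi_\theta,\Phi_{\theta'})\le\delta\quad\Longrightarrow\quad\mathcal L(\theta',\theta)\le\delta^{1-\eta}.$$

**Theorem 4.1.** *Under Assumptions 4.1 and 4.2, for every $\eta\in(0,1)$,*

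$$\lim_{n\to\infty}\ \sup_{m\ge3}\ \sup_{\theta\in\Theta}\ \Pr\{\mathcal L(\hat\theta,\theta)>r_{nm}^{1-\eta}\}=0.$$

For a fixed true specification, the same order holds for the intrinsic losses of Shao, Lin and Yao (2022). This is because parallel transport between nearby points differs from the identity matrix by at most a multiple of their distance.

The exponent is optimal. The next bound is of the classical type (Cai and Yuan, 2011), and we include it to show that it applies within $\Theta$.

**Proposition 4.1.** *Suppose Assumption 4.1 holds and all $A_k$ exceed a constant depending on $d$ and $\beta$. Let $\Theta_0\subset\Theta$ consist of the specifications with the Euclidean metric. There is $c>0$ such that, for all $n,m$ and every estimator $\tilde\mu$,*

$$\sup_{\theta\in\Theta_0}\Pr\{|\tilde\mu(1/2)-\mu(1/2)|\ge c\,r_{nm}\}\ge c.$$

*The same holds for every estimator of $\mathcal C(1/2,1/2)$.*

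At the level of exponents, not knowing the metric therefore costs nothing. The transition from sparse to dense sampling stays at $m\asymp n^{1/(2\beta)}$, which is the familiar $n^{1/4}$ when $\beta=2$.

### 4.2 Riemannian metric

The spanning condition of Theorem 2.2 is quantified by $Q(y)=\int_0^1V_t(y)V_t(y)^\top dt$. For $R,\lambda>0$ let

$$\mathcal K=\{y:\ d_g(y,\mu(0))\le R,\ \ Q(y)\succeq\lambda I\}.$$

Every compact subset of $\mathcal O$ lies in such a set.

**Theorem 4.2.** *Under Assumptions 4.1 and 4.2, for all $R,\lambda>0$, $k\ge0$ and $\eta\in(0,1)$,*

$$\lim_{n\to\infty}\ \sup_{m\ge3}\ \sup_{\theta\in\Theta}\ \Pr\Big\{\max_{|\alpha|\le k}\sup_{y\in\mathcal K}\|\partial^\alpha(\hat g-g)(y)\|>r_{nm}^{1-\eta}\Big\}=0.$$

In particular, the connection and curvature tensor are estimated at this exponent. The theorem also settles the choice among finitely many candidate metrics, provided one is correct up to scale and no two are proportional on a given compact subset of $\mathcal O$. The candidate with a multiple closest to $\hat g$ on that set is correct with probability tending to one. Any known-metric procedure run with it then keeps its rate in probability and its limiting distribution.

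We close with the limits of these results. For non-Gaussian noise we prove identification but no rate. We do not determine the exact size of the factor $r_{nm}^{-\eta}$, and we do not claim that the rate for $g$ is optimal. Finally, (8) requires bounds defining $\Theta$ and is an infinite-dimensional optimization. An efficient implementation and a numerical study are left open.

## Supplementary Material

### S.1 Proofs of Main Results

**Proof of Theorem 2.1.** Fix $t$ and drop it from the notation. Identify both tangent spaces with $\mathbb R^d$. Let $\pi$ be the law of $U$. For $u\in\operatorname{supp}\pi$, let $P_u$ be the law of $\mathrm{Exp}_\mu(u+\varepsilon)$.

*Step 1: the conditional laws agree up to relabeling.* For bounded continuous $h:\mathcal M\to\mathbb R$, put $(Ah)(u)=\int h\,dP_u$. We claim that the range of $A$ is dense in $L^2(\pi)$.

Let $w$ be orthogonal to the range. Then the signed measure $(w\pi)*\nu$ has zero image under $\mathrm{Exp}_\mu$. By Assumption 2.1(a) it is zero, so $\widehat{w\pi}\,\hat f=0$. If $\hat f$ is nonzero on a dense set, this gives $w=0$. If $\pi$ has an exponential moment, then so does $|w|\pi$ by the Cauchy–Schwarz inequality. In that case $\widehat{w\pi}$ is real-analytic and vanishes near zero, so again $w=0$. The same argument applies to $A'$.

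Equality of the two-visit marginals says that $\langle Ah_1,Ah_2\rangle_\pi=\langle A'h_1,A'h_2\rangle_{\pi'}$. Hence $Ah\mapsto A'h$ extends to a unitary map $W:L^2(\pi)\to L^2(\pi')$ with $W1=1$. Equality of the three-visit laws says that

$$\langle (Ah)(Ah_1),Ah_2\rangle_\pi=\langle (A'h)(A'h_1),A'h_2\rangle_{\pi'}.$$

By density, $W$ intertwines multiplication by $Ah$ with multiplication by $A'h$. Applying this repeatedly to the constant function gives

$$\int\prod_{j=1}^kAh_j\,d\pi=\int\prod_{j=1}^kA'h_j\,d\pi'\qquad\text{for all }k\text{ and }h_1,\dots,h_k.$$

Bounded random vectors are determined in law by their moments. So the random probability measures $P_U$ and $P'_{U'}$ have the same law.

The map $u\mapsto P_u$ is injective and weakly continuous. If $P_{u_j}$ converges weakly, then the variables $\|u_j+\varepsilon\|=d_g(\mu,\mathrm{Exp}_\mu(u_j+\varepsilon))$ are tight, so $(u_j)$ is bounded. The map is therefore a homeomorphism onto a closed set, which is the support of the law of $P_U$. The same holds for $\theta'$. We obtain a homeomorphism $\chi:\operatorname{supp}\pi\to\operatorname{supp}\pi'$ with

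$$P_u=P'_{\chi(u)}. \tag{S.1}$$

*Step 2: the relabeling is affine.* Total variation is preserved by injective measurable maps, so (S.1) gives

$$\|f(\cdot-u)-f(\cdot-v)\|_1=\|f'(\cdot-\chi(u))-f'(\cdot-\chi(v))\|_1. \tag{S.2}$$

Let $N(a)$ be the total variation of the measure $\partial_af$. This is a norm, since no probability density is constant along a direction. We have

$$\|f(\cdot-a)-f\|_1=N(a)\{1+o(1)\}\qquad\text{as }a\to0.$$

The upper bound $N(a)$ follows by mollifying $f$ and integrating along a segment. For the lower bound, let $a_j\to0$ with $a_j/|a_j|\to a$. The difference quotients converge to $-\partial_af$ in distributions, and total variation is lower semicontinuous.

Thus (S.2) yields $N'(\chi(v)-\chi(u))/N(v-u)\to1$ as $v\to u\in S$. By invariance of domain, $\chi$ maps open subsets of $S$ to open sets, and $\chi^{-1}$ has the corresponding property on $\chi(S)$. A continuous map whose pointwise Lipschitz constant is everywhere at most one is $1$-Lipschitz on convex sets. Applying this to $\chi$ and $\chi^{-1}$ shows that $\chi$ is an isometry from $N$ to $N'$ on a small ball about each point of $S$.

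By Mankiewicz (1972), an isometry from a connected open subset of a real normed space onto an open subset of another is the restriction of an affine isometry. Since $S$ is connected, $\chi(u)=Mu+c$ on $\bar S$ for an invertible matrix $M$. Extend $\chi$ to $\mathbb R^d$ by this formula.

*Step 3: the change of normal coordinates is affine.* The exponential map is proper on closed subsets of the tangent space that lie in the injectivity domain. Hence the common support of $Y$ equals both $\mathrm{Exp}_\mu(\bar R)$ and $\mathrm{Exp}'_{\mu'}\{\operatorname{supp}(U'+\varepsilon')\}$. It follows that $\tau=\mathrm{Log}'_{\mu'}\circ\mathrm{Exp}_\mu$ is a diffeomorphism from a neighborhood of $\bar R$ onto its image.

Put $\kappa=\chi^{-1}\circ\tau$ and $J=|\det D\kappa|$, and let $\tilde f$ be the density of $M^{-1}\varepsilon'$. By (S.1), $\kappa(u+\varepsilon)$ has the law of $u+M^{-1}\varepsilon'$. So for each $u\in S$,

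$$f(x-u)=J(x)\tilde f(\kappa(x)-u)\qquad\text{for almost every }x\in R.$$

Take $w\in C_c^\infty(S)$, and set $h=f*w$ and $\tilde h=\tilde f*w$. Integrating the last identity against $w(u)$ and against its partial derivatives gives, everywhere on $R$,

$$h=J\,(\tilde h\circ\kappa),\qquad \nabla h=J\,(\nabla\tilde h)\circ\kappa.$$

Differentiate the first equation and substitute the second:

$$(I-D\kappa^\top)\nabla h=h\,\nabla\log J.$$

Fix $x\in R$ and $v\in\mathbb R^d$. Put $a=v-D\kappa(x)v$ and $b=v^\top\nabla\log J(x)$, neither of which depends on $w$. Then $\{(\partial_af-bf)*w\}(x)=0$ for all $w\in C_c^\infty(S)$. That is, $\partial_af=bf$ on $x-S$. Assumption 2.2(b) forces $D\kappa(x)=I$ for a dense set of $x$, and hence on all of $R$. As $R$ is connected, $\tau$ is affine on $\bar R$.

*Step 4: conclusion.* Since $\tau$ is affine on the support of $U+\varepsilon$ and $0\in R$,

$$\mathrm{Log}'_{\mu'}\mu=\tau(0)=\mathbf E\tau(U+\varepsilon)=\mathbf E(U'+\varepsilon')=0.$$

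Thus $\mu'=\mu$. The differential of any exponential map at zero is the identity of the tangent space. Therefore $\tau$ is the identity on $\bar R\subset T_\mu\mathcal M$, and the logarithmic maps agree. Taking means of logarithms in (S.1) gives $\chi(u)=u$. It follows that $\nu'=\nu$ and $\pi'=\pi$.

Finally, $\mathcal C(s,t)=\mathbf E\{\mathrm{Log}_{\mu(s)}Y_1\otimes\mathrm{Log}_{\mu(t)}Y_2\}$ when $(Y_1,Y_2)\sim P^{(2)}_\theta(s,t)$. This proves the last assertion. ∎

**Proof of Proposition 2.1.** First let $d=1$. Define

$$a(y)=\frac{e^y}{1+e^y},\qquad b(y)=a(-y),\qquad B(y)=\int_y^\infty b=\log(1+e^{-y}),\qquad\phi=-\log B.$$

With $x=e^{-y}$, we have $d\phi/dy=x/\{(1+x)\log(1+x)\}$, which is strictly increasing in $y$. So $\phi$ is a strictly convex increasing diffeomorphism of $\mathbb R$, and $g=(d\phi)^2$ is complete.

Let $W$ have density $ce^wB(w)^2$, which has exponential tails. Let $E_1,E_2,\dots$ be standard exponential variables, independent of each other and of $W$. At all times, set

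$$Y_j=\phi^{-1}\{\phi(W)+E_j\}.$$

In a unit frame, this is model (3) with $U=\phi(W)-\mathbf E\phi(W)$, $\varepsilon_j=E_j-1$ and $\phi(\mu)=\mathbf E\phi(Y_1)$. It is regular, because $U$ has full support and the characteristic function of the noise has no zeros.

Given $W$, each $Y_j$ has density $b(y)1_{\{y>W\}}/B(W)$. The joint density of two visits is therefore

$$c\,b(y_1)b(y_2)\int_{-\infty}^{y_1\wedge y_2}e^w\,dw=c\,a(y_1\wedge y_2)\,b(y_1\vee y_2).$$

It is invariant under $(y_1,y_2)\mapsto(-y_1,-y_2)$. Let $\theta'$ be the image of $\theta$ under $y\mapsto-y$. It has the same two-visit law, and its mean is $-\mu$.

By symmetry $\mathbf EY_1=0$. Jensen's inequality then gives $\phi(\mu)>\phi(0)$, so $\mu>0$. The two metrics are not proportional, since one coefficient is increasing and the other is decreasing. For general $d$, take the product of $d$ independent copies. ∎

**Proof of Theorem 2.2.** (a) Theorem 2.1 gives $\nu'_t=\nu_t$. By isotropy, $g'=g$ at $\mu(t)$. It also gives equality of the logarithmic maps on $D_t$, so $V'_t=V_t$ there by (1). Then (2) shows that

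$$(g'-g)_y(V_t(y),\cdot)=0\qquad\text{whenever }y\in D_t.$$

Hence $g'=g$ on $\mathcal O$ and on its closure. This recovery of a metric from gradients of distance functions parallels a standard step in geometric inverse problems (Katchalov, Kurylev and Lassas, 2001).

(b) The open set $G_0=G\setminus\{\bar{\mathcal O}\cup\mu(\mathcal T)\}$ is nonempty. For $d\ge2$, this is because the image of a $C^1$ curve is nowhere dense. For $d=1$, it is because $\mu(\mathcal T)\subset\bar{\mathcal O}$.

Choose $y_0\in G_0$ at which the span in the definition of $\mathcal O$ has maximal dimension $k<d$. Near $y_0$, this span is generated by $k$ fixed fields $V_{t_1},\dots,V_{t_k}$. So there is a nonzero smooth one-form $\omega$, compactly supported in $G_0$, with $\omega(V_t)=0$ on $D_t$ for all $t$. Put $g'=g+\omega\otimes\omega$. This metric is complete and equals $g$ near $\mu(\mathcal T)$.

On $D_t\setminus\{\mu(t)\}$, the function $r=d_g(\mu(t),\cdot)$ has gradient $V_t/r$, of unit length, for both metrics. Integral curves of a unit gradient field are geodesics. Since $R_t$ is star-shaped, $\mathrm{Exp}'_{\mu(t)}=\mathrm{Exp}_{\mu(t)}$ on $R_t$. By continuity, the two maps and their differentials agree on $\bar R_t$.

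For $v\in\bar R_t$, the common geodesic has length $\|v\|$ in both metrics. It is the unique $g$-minimizer and $g'\ge g$, so it is the unique $g'$-minimizer. Also $D\mathrm{Exp}'_{\mu(t)}(v)$ is nonsingular. Thus $\bar R_t\subset\mathcal E'_{\mu(t)}$. The specification $(g',\mu,U,\nu)$ is regular and isotropic, and it generates the same observations as $\theta$.

For the final assertion, the difference of the two Levi-Civita connections is a symmetric tensor $\Gamma$. Both connections satisfy $\nabla_{V_t}V_t=V_t$ on $D_t$, so $\Gamma(V_t,V_t)=0$ there. The spanning condition gives $\Gamma_y=0$. ∎

**Proof of Corollary 2.1.** (a) For fixed $y$, the map $\mathrm{Log}_y$ is a global diffeomorphism. So the $C^1$ curves for which the vectors $\mathrm{Log}_y\mu(t)$ span $T_y\mathcal M$ form an open dense set. Intersect these sets over a countable dense set of points $y$.

(b) Choose $t_1,\dots,t_{d-1}$ with the $\mathrm{Log}_{\mu(0)}\mu(t_j)$ independent, and choose $w$ outside their span. The analytic function $\det(V_0,V_{t_1},\dots,V_{t_{d-1}})$ is nonzero at $\mathrm{Exp}_{\mu(0)}(sw)$ for small $s>0$. Hence it is nonzero on a dense set. In the Euclidean case $V_t(y)=y-\mu(t)$, so $\mathcal O$ is empty if the condition fails. ∎

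**Proof of Theorem 2.3.** Write $\|\cdot\|$ and $\|\cdot\|'$ for the equivalent norms of $L^2(g)$ and $L^2(g')$. Under the two-visit law at $(t_0,t_0)$,

$$\mathbf E\{h(Y_1)\overline{h(Y_2)}\}=\mathbf E|e^{\Delta_g}h(X(t_0))|^2.$$

The density bounds therefore give $\|e^{\Delta_g}h\|\le C\|e^{\Delta_{g'}}h\|'$ for all $h\in L^2$.

We use the following inequality of Kato (1961). Let $A,A'$ be bounded positive self-adjoint operators on Hilbert spaces $H,H'$, and let $T:H'\to H$ satisfy $\|T\|\le C$ and $\|ATh\|\le C\|A'h\|$ for all $h$. Then $\|A^sTh\|\le C\|(A')^sh\|$ for $0\le s\le1$. Taking $T$ to be the identity and enlarging $C$ if necessary,

$$\|e^{s\Delta_g}h\|\le C\|e^{s\Delta_{g'}}h\|',\qquad 0\le s\le1.$$

Let $h=ae^{\mathrm i\varphi/\sqrt s}$ with $a,\varphi$ smooth and real. The function $v_r=e^{-r|d\varphi|_g^2}h$ satisfies $(\partial_r-s\Delta_g)v_r=O(\sqrt s)$ uniformly for $r\in[0,1]$. Duhamel's formula gives $e^{s\Delta_g}h=v_1+O(\sqrt s)$ in $L^2$, and likewise for $g'$. Letting $s\to0$,

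$$\int a^2e^{-2|d\varphi|_g^2}\,d\mathrm{vol}_g\le C^2\int a^2e^{-2|d\varphi|_{g'}^2}\,d\mathrm{vol}_{g'}.$$

Since $a$ and $\varphi$ are arbitrary, $|\zeta|_{g'}^2\le|\zeta|_g^2+C_1$ for every covector $\zeta$. Scaling $\zeta$ removes $C_1$. By symmetry, $g=g'$. Testing the two-visit laws against products of Laplace eigenfunctions now identifies the law of $(X(s),X(t))$. ∎

**Proof of Proposition 3.1.** Let $\gamma$ be the standard normal density on $\mathbb R^d$, and put $z_k=\phi_t(y_k)$. Expanding the Gaussian exponents gives

$$p(y_1,y_2,y_3)=e^{\Lambda(z_1+z_2+z_3)}\prod_{k=1}^3\gamma(z_k)|\det D\phi_t(y_k)|,\qquad\Lambda(w)=\log\mathbf Ee^{w^\top\xi(t)-3|\xi(t)|^2/2}. \tag{S.3}$$

Only the first factor contributes to the mixed derivatives of $\log p$. Therefore

$$H_k=D\phi_t(y_1)^\top\,D^2\Lambda(z_1+z_2+z_3)\,D\phi_t(y_k). \tag{S.4}$$

The matrix $D^2\Lambda$ is the covariance of $\xi(t)$ under an equivalent tilted law, so it is nonsingular. Now (6) follows. ∎

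In the remaining proofs, constants are uniform over $\Theta$ and may depend on $\eta$.

**Proof of Lemma 4.1.** It suffices to prove the bound $C\delta^{1-3\eta}$ for arbitrary $\eta\in(0,1/4)$. Put $\epsilon=\delta^{1-\eta}$ and $\epsilon_1=\epsilon^{1-2\eta}$, and take $\delta$ small. By Lemma S.2.1, at every triple of times the three-visit densities satisfy

$$\|p-p'\|_{C^2}+\|p-p'\|_{L^1}\le\epsilon. \tag{S.5}$$

Let $\mathcal B$ be the ball $\{z:\gamma(z)\ge\epsilon^{1-\eta}\}$. Its radius is at most $\sqrt{2\log(1/\epsilon)}$. Write $K$ for any factor of the form $\exp\{C\sqrt{\log(1/\epsilon)}\}$, with $C$ allowed to change from line to line. Then $K\epsilon^\eta\to0$ as $\epsilon\to0$.

*Step 1: the change of coordinates is nearly affine.* Fix $t$ and define

$$\tau_t=\phi'_t\circ\psi_t,\qquad b_t=\tau_t(0),\qquad B_t=D\tau_t(0).$$

Let $y_0=\mu(t)$ and $y=\psi_t(z)$ with $z\in\mathcal B$. We evaluate the densities at times $(t,t,t)$ and at the point $(y_0,y,y_0)$.

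Since $\xi$ is bounded, $|\Lambda(w)|\le C(1+|w|)$, and the first two derivatives of $\Lambda$ are bounded. The tilted law has density at least $e^{-C(1+|w|)}$ with respect to the law of $\xi(t)$. As a variance is the smallest mean squared deviation from a constant, Assumption 4.2(c) gives $D^2\Lambda(w)\succeq e^{-C(1+|w|)}I$. Together with (S.3), (S.4) and (S.9) below, this yields

$$p\ge\gamma(z)/K,\qquad|\partial^\alpha p|\le Kp\quad(|\alpha|\le2),\qquad\|H_2\|+\|H_3^{-1}\|\le K.$$

By (S.5), $p'\ge p/2$ and $\|H'_k-H_k\|\le K\epsilon/\gamma(z)$. This error is at most $K\epsilon^\eta$, so perturbation of the inverse gives

$$\|(H'_3)^{-1}H'_2-H_3^{-1}H_2\|\le K\epsilon/\gamma(z). \tag{S.6}$$

At $z=0$, the density $p$ is bounded below by a positive constant, and hence so is $p'$. On the other hand, $p'(y_0,y_0,y_0)\le\gamma(b_t)^3e^{C(1+|b_t|)}$. Thus $|b_t|\le C$. Consequently $D\phi'_t(y_0)$, $B_t$ and their inverses are bounded.

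Insert (6) in (S.6). Multiply on the left by $D\phi'_t(y_0)$ and on the right by $D\psi_t(z)$. Then integrate along the segment from $0$ to $z$, on which $\gamma\ge\gamma(z)$. We obtain

$$\|D\tau_t(z)-B_t\|+|\tau_t(z)-b_t-B_tz|\le K\epsilon/\gamma(z),\qquad z\in\mathcal B. \tag{S.7}$$

*Step 2: the error is small in expectation.* Fix $t_1,t_2$, possibly equal. By (S.5), we can couple $(Y_1,Y_2)\sim P^{(2)}_\theta(t_1,t_2)$ and $(Y'_1,Y'_2)\sim P^{(2)}_{\theta'}(t_1,t_2)$ so that they coincide with probability at least $1-\epsilon$. Put

$$Z_k=\phi_{t_k}(Y_k),\qquad Z'_k=\phi'_{t_k}(Y'_k),\qquad\zeta_k=Z'_k-b_{t_k}-B_{t_k}Z_k.$$

Each of $Z_k$ and $Z'_k$ is distributed as a bounded vector plus an independent standard normal vector. So all these variables have bounded moments of every order.

Let $\mathcal G$ be the event that the coupled pairs coincide and $Z_1,Z_2\in\mathcal B$. Gaussian tails give $\Pr(\mathcal G^c)\le K\epsilon^{1-\eta}$. On $\mathcal G$, (S.7) gives $|\zeta_k|\le K\epsilon/\gamma(Z_k)$ and $|Z_k|+|Z'_k|\le K$. On $\mathcal B$, the density of $Z_k$ is at most $K\gamma$. Therefore

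$$\mathbf E(|\zeta_k|1_{\mathcal G})\le K\epsilon\,\mathrm{vol}(\mathcal B)\le K\epsilon.$$

On $\mathcal G^c$, apply Hölder's inequality with a sufficiently high moment. Altogether,

$$\mathbf E\big\{|\zeta_k|\,(1+|Z_1|+|Z_2|+|Z'_1|+|Z'_2|)\big\}\le C\epsilon_1. \tag{S.8}$$

*Step 3: comparison of moments.* Both $Z_k$ and $Z'_k$ are centered, so (S.8) gives $|b_t|\le C\epsilon_1$. Since $\mu(t)=\psi'_t(b_t)$ and $\mu'(t)=\psi'_t(0)$, the means differ by $O(\epsilon_1)$. Also

$$F'(t)B_t=D\psi'_t(0)\,D\psi'_t(b_t)^{-1}F(t)=F(t)+O(\epsilon_1).$$

Next, (S.8) gives

$$\mathbf E(Z'_1Z_2'^\top)=B_{t_1}\mathbf E(Z_1Z_2^\top)B_{t_2}^\top+O(\epsilon_1).$$

As $\mathcal C(t_1,t_2)=F(t_1)\mathbf E(Z_1Z_2^\top)F(t_2)^\top$, the covariances differ by $O(\epsilon_1)$.

Finally, take $t_1=t_2=t$. Both $Z_1-Z_2$ and $Z'_1-Z'_2$ have covariance $2I$. So (S.8) gives $B_tB_t^\top=I+O(\epsilon_1)$, and hence also $B_t^\top B_t=I+O(\epsilon_1)$. Since $g(\mu(t))=\{F(t)F(t)^\top\}^{-1}$, the last term of $\mathcal L$ is $O(\epsilon_1)$ as well. All bounds are uniform in time, and $\epsilon_1\le\delta^{1-3\eta}$. ∎

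**Proof of Theorem 4.1.** By (8), $\rho(\Phi_{\hat\theta},\Phi_\theta)\le2\rho(\hat\Phi,\Phi_\theta)+1/n$. We have $n^{-1/2}\le r_{nm}\le2n^{-1/3}$. So Lemma S.2.2 shows that

$$\rho(\Phi_{\hat\theta},\Phi_\theta)\le r_{nm}^{1-\eta/2}$$

with probability tending to one, uniformly in $m$ and $\theta$. Apply Lemma 4.1 with $\eta/2$. ∎

**Proof of Theorem 4.2.** Keep the notation of the proof of Lemma 4.1, and let constants depend also on $R,\lambda,k$. Put $\mathcal N=\{y:|\phi_0(y)|\le R+1\}$.

We have $|\phi_t(y)|=d_g(y,\mu(t))$, and $\mu$ has bounded $g$-length. Hence $|\phi_t|\le C$ on $\mathcal N$ for all $t$. Because $D\phi_0$ is bounded there, $\mathcal N$ contains a Euclidean ball of fixed radius about every point of $\mathcal K$.

For small $\epsilon$, we have $\phi_t(\mathcal N)\subset\mathcal B$. By (S.7) and Step 3 above, uniformly on $\mathcal N$,

$$\phi'_t=B_t\phi_t+O(\epsilon_1),\qquad D\phi'_t=B_tD\phi_t+O(\epsilon_1),\qquad B_t^\top B_t=I+O(\epsilon_1).$$

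In coordinates, $V_t=(D\phi_t)^{-1}\phi_t$, and (2) reads $gV_t=W_t$ with $W_t=D\phi_t^\top\phi_t$. The last display gives $V'_t=V_t+O(\epsilon_1)$ and $W'_t=W_t+O(\epsilon_1)$. With $P=\int_0^1W_tV_t^\top dt$, we therefore have

$$gQ=P,\qquad g'Q'=P',\qquad\|P'-P\|+\|Q'-Q\|\le C\epsilon_1\quad\text{on }\mathcal N.$$

Both $\phi_t$ and $\phi'_t$ are bounded on $\mathcal N$. So by (S.9), the four matrices $P,Q,P',Q'$ have bounded derivatives of every order there. On a ball of fixed radius, the interpolation inequality

$$\|u\|_{C^k}\le C\|u\|_\infty^{1-k/N}\|u\|_{C^N}^{k/N}$$

holds for $N>k$. Taking $N$ large, the derivatives of $P'-P$ and $Q'-Q$ up to order $k$ are $O(\epsilon_1^{1-\eta})$ on $\mathcal K$. There $Q\succeq\lambda I$ and $Q'\succeq\lambda I/2$. Differentiating $g=PQ^{-1}$ and $g'=P'(Q')^{-1}$ gives

$$\max_{|\alpha|\le k}\sup_{\mathcal K}\|\partial^\alpha(g'-g)\|\le C\delta^{1-4\eta}.$$

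Since $\eta$ is arbitrary, we conclude as in the proof of Theorem 4.1. ∎

**Proof of Proposition 4.1.** Let $\xi_0$ be a centered random vector whose density has a smooth, compactly supported square root. For a function $w:\mathcal T\to[0,1]$ and a unit vector $v$, consider the Euclidean specification

$$\mu(t)=w(t)v,\qquad\xi(t)=\{1+w(t)\}\xi_0.$$

Its mean at $1/2$ and its covariance at $(1/2,1/2)$ each differ by at least $cw(1/2)$ from those for $w=0$. We use two choices of $w$, both of which give members of $\Theta_0$.

First take $w(t)=h^\beta w_0\{(t-1/2)/h\}$, where $w_0$ is a fixed smooth bump with $w_0(0)>0$ and $h=(nm)^{-1/(2\beta+1)}$. Even if each subject's $\xi_0$ is revealed, the Kullback–Leibler divergence from $w=0$ is at most $Cnm\int w^2\le C$.

Second take $w\equiv c_0n^{-1/2}$. The laws of $\xi_0$ and $wv+(1+w)\xi_0$ are within Hellinger distance $Cw$. So for small $c_0$, the samples of latent curves, and hence the data, are within total variation distance $1/2$.

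Le Cam's two-point bound (Tsybakov, 2009, Chapter 2) gives the orders $(nm)^{-\beta/(2\beta+1)}$ and $n^{-1/2}$, respectively. Take the larger. ∎

### S.2 Technical Lemmas

Differentiating $\phi_t\circ\psi_t=\mathrm{id}$ repeatedly and using Assumption 4.2(a) and (b) gives

$$|\partial^\alpha\phi_t(y)|\le e^{C_\alpha(1+|z|)}\qquad\text{at }y=\psi_t(z). \tag{S.9}$$

The first lemma converts closeness in $\rho$ to closeness of densities.

**Lemma S.2.1.** *For each $\eta\in(0,1)$ and all sufficiently small $\delta$, the following holds. If $\theta,\theta'\in\Theta$ and $\rho(\Phi_\theta,\Phi_{\theta'})\le\delta$, then their three-visit densities satisfy $\|p-p'\|_{C^2}+\|p-p'\|_{L^1}\le\delta^{1-\eta}$ at every triple of times.*

*Proof.* Given $\xi$, the density of $Y(t)$ is $\gamma\{\phi_t(y)-\xi(t)\}|\det D\phi_t(y)|$. By (S.9), each of its derivatives is bounded by $\gamma(z)e^{C(1+|z|)}$ at $y=\psi_t(z)$, with $C$ depending on the order. A change of variables shows that each derivative has bounded $L^1$ norm. Hence $|\Phi_\theta(\mathbf t,\boldsymbol\omega)|\le C_N(1+|\boldsymbol\omega|)^{-N}$ for all $N$. Assumption 4.2 also gives $\mathbf E|Y(t)|^N\le C_N$.

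Split the Fourier inversion integral, and then the $L^1$ integral, at a radius $a\ge1$. This gives

$$\|p-p'\|_{C^2}\le Ca^{q+2}\delta+C_Na^{-N},\qquad\|p-p'\|_{L^1}\le Ca^{3d}\|p-p'\|_\infty+C_Na^{-N}.$$

Take $a=\delta^{-\eta/\{2(q+2+3d)\}}$ and $N$ large. ∎

The second lemma shows that the pilot estimate has a one-dimensional rate, although it depends on three time variables.

**Lemma S.2.2.** *Under Assumptions 4.1 and 4.2, $\rho(\hat\Phi,\Phi_\theta)=O_p(r_{nm}\log^4n)$, uniformly in $m\ge3$ and $\theta\in\Theta$.*

*Proof.* Put $a_\omega(t)=\mathbf E\{e^{\mathrm i\omega^\top Y(t)}\mid\xi\}$, so that $\Phi_\theta=\mathbf E\prod_ka_{\omega_k}(t_k)$. Differentiating under the Gaussian integral in (5) gives $\|a_\omega\|_{C^\beta}\le C(1+|\omega|)^\beta$.

*Bias.* Let $\Pi_\ell$ be the orthogonal projection, for the design distribution, onto piecewise polynomials of degree less than $\beta$ on the dyadic intervals of length $2^{-\ell}$. Set $\Pi_{-1}=0$. The matrices $G_I=\mathbf E\hat G_I$ have eigenvalues bounded away from zero and infinity. Thus $\Pi_\ell$ is uniformly bounded in the supremum norm. It reproduces piecewise polynomials, so Taylor's theorem gives $\|a-\Pi_\ell a\|_\infty\le C2^{-\beta\ell}\|a\|_{C^\beta}$. Define

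$$\Phi_L=\mathbf E\sum_{\ell_1+\ell_2+\ell_3\le L}\ \prod_{k=1}^3(\Pi_{\ell_k}-\Pi_{\ell_k-1})a_{\omega_k}(t_k).$$

The unrestricted series converges absolutely to $\Phi_\theta$. Summing the omitted terms gives

$$\sup_{\mathbf t}|\Phi_L-\Phi_\theta|\le CL^22^{-\beta L}(1+|\boldsymbol\omega|)^{3\beta}.$$

By the choice of $q$, $\rho(\Phi_L,\Phi_\theta)\le CL^2r_{nm}$.

*Stochastic error.* For dyadic intervals $I_1,I_2,I_3$ whose levels sum to at most $L$, define

$$\hat M_{I_1I_2I_3}(\boldsymbol\omega)=\frac1n\sum_{i=1}^n\bigotimes_{k=1}^3\Big\{\frac1{m_0|I_k|}\sum_{j\in J_k}b_{I_k}(T_{ij})e^{\mathrm i\omega_k^\top Y_{ij}}\Big\}.$$

Its mean $M_{I_1I_2I_3}$ has bounded entries. Expanding (7) at a given $\mathbf t$ yields $O(L^3)$ signed contractions of these tensors with $\bigotimes_k\hat G_{I_k}^{-1}b_{I_k}(t_k)$. The three blocks of visits are independent given $\xi_i$, so replacing $(\hat M,\hat G)$ by $(M,G)$ gives exactly $\Phi_L$. When $\max_I\|\hat G_I-G_I\|$ is small enough, it follows that

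$$\sup_{\mathbf t}|\hat\Phi-\Phi_L|\le CL^3\Big(\max\|\hat M-M\|+\max_I\|\hat G_I-G_I\|\Big). \tag{S.10}$$

Each entry of a summand of $\hat M$ is bounded in modulus by $\prod_kN_k/(m_0|I_k|)$, where $N_k$ counts the visits of block $J_k$ that fall in $I_k$. These counts are independent binomial variables. The entry is therefore at most $2^L$ in modulus, and its second moment is at most

$$C\prod_k(1+2^{\ell_k}/m)\le C(1+2^L/m).$$

The number of entries is polynomial in $n$. For each $\boldsymbol\omega$, Bernstein's inequality and a union bound give

$$\mathbf E\max\|\hat M-M\|\le C\left\{\sqrt{\frac{(1+2^L/m)\log n}{n}}+\frac{2^L\log n}{n}\right\}\le Cr_{nm}\log n.$$

Here we used $2^L\le C\min\{n^{1/2},(nm)^{1/(2\beta+1)}\}$. The same argument, applied to the $nm$ independent visit times, gives $\mathbf E\max_I\|\hat G_I-G_I\|\le Cr_{nm}\log n$.

Thus (S.10) holds for all $\boldsymbol\omega$ on an event whose probability tends to one. Integrate it against $(1+|\boldsymbol\omega|)^{-q}$ and apply Markov's inequality. Since $L=O(\log n)$, the lemma follows. ∎
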